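\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[tw]{Remark}
\newtheorem{exa}[tw]{Example}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\qg}{\mathsf{S}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\QI}{\widetilde{\mathsf{QISO}}{}^+}
\newcommand{\qi}{\mathsf{QISO}^+}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum isometry groups of inductive limits by generators and relations}
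\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inductive limit theorem of Bhowmick, Goswami and Skalski for quantum isometry groups is deduced from an explicit presentation of these groups: the relations for the limit are the relations for the terms, taken together. No existence theorem and no limit construction for compact quantum groups is needed. The theorem is false as originally stated. It is proved here with three amendments, and examples show that none of them can be omitted. Short proofs are also given for the descriptions of the quantum isometry groups of commutative $AF$ algebras and of the Cantor set.
\end{abstract}

\maketitle

\section*{Introduction}

Quantum symmetry groups were first constructed for finite structures, by Wang for finite sets and finite-dimensional algebras (\cite{Wang}) and by Bichon and Banica for graphs (\cite{Bichon}, \cite{BanGraph}). They were defined by generators and relations. For spectral triples (\cite{Gos}, \cite{BG}) and orthogonal filtrations (\cite{BS}, \cite{TC}) the universal object is obtained less directly, as the quotient of a free product by an abstractly defined ideal. Bhowmick, Goswami and Skalski connected the two settings in \cite{BGS}. Their main result, Theorem 1.2 there, says that the quantum isometry group of an increasing union of spectral triples is the inductive limit of the quantum isometry groups of the terms. For commutative $AF$ algebras they identified the latter with quantum symmetry groups of truncated Bratteli diagrams. A version of the limit theorem for orthogonal filtrations was given by Skalski and So\l tan in \cite{SS}.

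The proof in \cite{BGS} takes the universal objects from the existence theorem of \cite{BG} and makes their inductive limit into a compact quantum group. It then restricts and glues representations to obtain morphisms in both directions, and checks surjectivity. We replace all of this, the existence theorem included, by one lemma. It presents the quantum isometry group by relations whose coefficients are the structure constants of the algebra in an eigenbasis of the Dirac operator. These constants do not change when the algebra is enlarged. So the presentation of the union is the union of the presentations, which is the theorem.

The statement printed in \cite{BGS} cannot be proved verbatim, because it is false. This was noticed in \cite[Theorem 3.1 and the remark after it]{SS}, where the Hilbert spaces of the terms are required to be sums of eigenspaces. Two further amendments turn out to be necessary. The distinguished vector has to be separating for the weak closure of the algebra, and each term has to be generated by the elements corresponding to eigenvectors. With these amendments we prove the whole theorem, for both versions of the quantum isometry group and for terms of any dimension. For Christensen--Ivan triples on $AF$ algebras only the separating condition is a restriction, and it holds for every trace. So that no case is lost, we also give a necessary and sufficient condition for the conclusion under the printed hypotheses alone.

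The ingredients of the lemma are known. The normalisation of the representation, formula \eqref{action} and the relation involving the Gram matrix come from the existence proof in \cite[Section 2.4]{BG}; the last is the relation of Van Daele and Wang (\cite{VW}). Expressing multiplicativity through structure constants is standard for finite-dimensional algebras (\cite{Wang}, \cite{BanGen}). What we add is the observation that these relations already form a complete presentation, and one which is compatible with inclusions.

The paper is arranged as follows. After fixing the definitions we prove the lemma and the limit theorem in Section 1. Section 2 treats $AF$ algebras and Bratteli diagrams, and Section 3 the Cantor set. Section 4, on which the earlier sections do not depend, contains the counterexamples and the necessary and sufficient condition. The results of \cite{BGS} on metric spaces are not discussed.

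\section*{Notations and preliminaries}

Algebras and homomorphisms are unital, $\ot$ is the spatial tensor product, and scalar products are linear on the right. For a matrix $u=(u_{ij})$ over a $C^*$-algebra we put $\bar u=(u_{ij}^*)$. A compact quantum group (c.q.g.) is a separable $C^*$-algebra $\qg$ with a coassociative $^*$-homomorphism $\Delta:\qg\to\qg\ot\qg$ such that $\Delta(\qg)(1\ot\qg)$ and $\Delta(\qg)(\qg\ot1)$ are linearly dense in $\qg\ot\qg$. Morphisms are $^*$-homomorphisms respecting $\Delta$. A unitary representation on $\Hil$ is a unitary $U\in M(\mathcal K(\Hil)\ot\qg)$ with $(\id\ot\Delta)U=U_{12}U_{13}$. We use two basic facts due to Woronowicz (see \cite{Wor}, \cite{MV}).

\begin{itemize}
\item[(W1)] If $u$ is a finite-dimensional unitary representation of a c.q.g., then $\bar u$ is invertible.
\item[(W2)] Let $\qg$ be a $C^*$-algebra generated by the entries of countably many finite matrices $u$, with $u$ and $\bar u$ invertible. If a $^*$-homomorphism $\Delta:\qg\to\qg\ot\qg$ satisfies $\Delta(u_{ij})=\sum_k u_{ik}\ot u_{kj}$ for each of them, then $(\qg,\Delta)$ is a c.q.g.
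\end{itemize}
Usually (W2) is stated for one matrix; for a family, apply it to finite direct sums and take the closure.

A \emph{spectral triple} $T=(\Alg,\Hil,D)$ consists of a $^*$-algebra $\Alg\subset B(\Hil)$ and a selfadjoint operator $D$ with compact resolvent, such that the commutators $[D,a]$, $a\in\Alg$, are densely defined and bounded. For a unitary $U\in M(\mathcal K(\Hil)\ot\qg)$ write $\alpha_U(x)=U(x\ot1)U^*$. Following \cite{BG}, we call a unitary representation $U$ an (orientation preserving) \emph{isometry} of $T$ if it commutes with $D$ and, for all $x\in\Alg$,
\begin{equation}\tag{$*$}\label{slice}
(\id\ot\varphi)\alpha_U(x)\in\Alg''\quad\text{for every state $\varphi$ of $\qg$.}
\end{equation}
Condition \eqref{slice} says that $x\ot 1$ commutes with $U^*(\Alg'\ot1)U$, so the operators $x$ satisfying it form a von Neumann algebra. Hence it can be tested on any set generating $\Alg''$, and then holds on all of $\Alg''$.

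An isometry $U$ is \emph{universal} if every isometry of $T$ equals $(\id\ot\pi)U$ for a unique morphism $\pi$. The underlying c.q.g.\ is then denoted by $\QI(T)$. Its $C^*$-subalgebra generated by the matrix coefficients of the operators $\alpha_U(a)$, $a\in\Alg$, is denoted by $\qi(T)$.

\section{A presentation of quantum isometry groups and the limit theorem}

Consider a spectral triple $T=(\Alg,\Hil,D)$ and a unit vector $\xi$ which spans an eigenspace of $D$ and is separating for $\Alg''$. Suppose that $\Alg''$ is generated by elements $x_i$ $(i\in I)$, with $x_0=1$, such that the vectors $e_i=x_i\xi$ form an orthonormal basis of eigenvectors of $D$. Write $i\sim j$ if $e_i$ and $e_j$ have the same eigenvalue. The equivalence classes $F$ are finite, and $\{0\}$ is one of them. Put
\[
c^k_{ij}=\langle e_k,x_ie_j\rangle,\qquad G_F=\big(\langle x_i^*\xi,x_j^*\xi\rangle\big)_{i,j\in F}.
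\]
As $\xi$ is separating, the Gram matrices $G_F$ are positive and invertible.

Let $\Q(T)$ be the universal $C^*$-algebra generated by the entries of matrices $v_F=(v_{ij})_{i,j\in F}$, one for each class, subject to the relations
\begin{gather}
v_{00}=1,\qquad v_F\ \text{ and }\ G_F^{1/2}\,\bar v_F\,G_F^{-1/2}\ \text{ are unitary},\label{unit}\\
\sum_{r\sim k}c^r_{jl}\,v_{kr}=\sum_{i\sim j}\sum_{s\sim l}c^k_{is}\,v_{ij}v_{sl}\qquad(j,k,l\in I).\label{mult}
\end{gather}
All the sums are finite, and the identity matrices satisfy the relations. Let $\widetilde\Q(T)$ be obtained by adding a unitary generator $q$ and no further relations. We write $V=\bigoplus_F v_F$.

\begin{lem}\label{pres}
We have $\QI(T)=\widetilde\Q(T)$ and $\qi(T)=\Q(T)$, with
\[
\Delta(v_{ij})=\sum_{k}v_{ik}\ot v_{kj},\qquad \Delta(q)=q\ot q.
\]
The universal isometry is $V(1\ot q)$.
\end{lem}

\begin{proof}
Let $V$ be any block diagonal unitary. Relation \eqref{mult} is the $(k,l)$ entry of the equation $V(x_j\ot1)=(\sum_{i\sim j}x_i\ot v_{ij})V$. So \eqref{mult} is equivalent to
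\begin{equation}\label{action}
\alpha_V(x_j)=\sum_{i\sim j}x_i\ot v_{ij}\qquad(j\in I).
\end{equation}
If $V$ satisfies \eqref{unit} and \eqref{action}, then so does $V_{12}V_{13}$. Therefore $\Delta$ is well defined, and by (W2) both algebras are compact quantum groups. By \eqref{action} the generators $x_j$ satisfy \eqref{slice}. Thus $V$ is an isometry, and so is $V(1\ot q)$, which gives the same map $\alpha_V$.

Now let $U$ be any isometry of $T$, over a c.q.g.\ $\qg$. It is block diagonal, so $q=u_{00}$ is a unitary with $\Delta(q)=q\ot q$. Then $V=U(1\ot q^*)$ is an isometry with $v_{00}=1$, and
\begin{equation}\label{vector}
\alpha_V(x)(\xi\ot1)=V(x\xi\ot1)\qquad(x\in B(\Hil)).
\end{equation}
For each state $\varphi$ the operators $(\id\ot\varphi)\alpha_V(x_j)$ and $\sum_{i\sim j}\varphi(v_{ij})x_i$ belong to $\Alg''$, and by \eqref{vector} they agree on $\xi$. Hence they are equal, which proves \eqref{action}. Taking adjoints in \eqref{action} and using \eqref{vector} we get $V(x_j^*\xi\ot1)=\sum_{i\sim j}x_i^*\xi\ot v_{ij}^*$. Since $V$ preserves $\qg$-valued scalar products, $\bar v_F^*G_F\bar v_F=G_F$. By (W1) the matrix $\bar v_F$ is invertible, so \eqref{unit} holds too. We obtain a morphism $\widetilde\Q(T)\to\qg$ carrying the isometry of the first paragraph to $U$. It is unique, because $q=u_{00}$ and $v_{ij}=u_{ij}q^*$.

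Finally, $\Q(T)$ embeds in $\widetilde\Q(T)$, since $q\mapsto1$ gives a left inverse. It contains the coefficients of all $\alpha_V(a)$, $a\in\Alg$. By \eqref{vector} and the density of $\Alg\xi$, they generate it.
\end{proof}

We can now prove the limit theorem, that is, Theorem 1.2 of \cite{BGS} in its corrected form.

\begin{tw}\label{main}
Let $T_\infty=(\Alg,\Hil,D)$ be a spectral triple, where $\Alg$ is the union of an increasing sequence of $^*$-subalgebras $\Alg_n$. Let $\xi$ be a unit vector which is cyclic for $\Alg$ and spans an eigenspace of $D$. Put $\Hil_n=\overline{\Alg_n\xi}$ and assume that, for all $n\in\bn$,
\begin{itemize}
\item[(i)] $\Hil_n$ is a direct sum of eigenspaces of $D$;
\item[(ii)] $\xi$ is separating for $\Alg''$;
\item[(iii)] each eigenvector of $D$ in $\Hil_n$ has the form $x\xi$ with $x\in\Alg_n''$, and these elements $x$ generate $\Alg_n''$.
\end{itemize}
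Then $T_n=(\Alg_n,\Hil_n,D|_{\Hil_n})$ is a spectral triple, and each $T_n$, $n\le\infty$, has a universal isometry $U_n$. There are compatible morphisms $\pi_{m,n}:\QI(T_m)\to\QI(T_n)$, $m\le n\le\infty$, such that
\begin{equation}\label{natural}
(\id\ot\pi_{m,n})U_m=U_n|_{\Hil_m},
\end{equation}
and with respect to these morphisms and their restrictions
\[
\QI(T_\infty)=\lim_{n\in\bn}\QI(T_n),\qquad \qi(T_\infty)=\lim_{n\in\bn}\qi(T_n).
\]
\end{tw}

\begin{proof}
The subspace $\Hil_n$ reduces $\Alg_n$ and $D$. So $T_n$ is a spectral triple, and the weak closure of $\Alg_n|_{\Hil_n}$ is $\Alg_n''|_{\Hil_n}$. Choose an orthonormal eigenbasis $(e_i)_{i\in I}$ of $\Hil$ with $e_0=\xi$, and let $I_n=\{i:e_i\in\Hil_n\}$. By (i) the set $I_n$ is a union of classes and indexes a basis of $\Hil_n$. As $\xi$ is cyclic, $I=\bigcup_nI_n$. By (ii) and (iii), $e_i=x_i\xi$ for a unique $x_i\in\Alg''$, and the $x_i$ with $i\in I_n$ generate $\Alg_n''$. Thus Lemma \ref{pres} applies to every $T_n$, $n\le\infty$, with the same numbers $c^k_{ij}$ and the same matrices $G_F$.

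The generators and relations for $T_n$ are therefore exactly those for $T_\infty$ whose indices lie in $I_n$. Define $\pi_{m,n}$ by $v_{ij}\mapsto v_{ij}$ and $q\mapsto q$. These maps are compatible, respect $\Delta$ and satisfy \eqref{natural}. Every generator and every relation for $T_\infty$ occurs for some finite $n$. Hence a $^*$-homomorphism defined on $\Q(T_\infty)$ is the same thing as a compatible family of $^*$-homomorphisms defined on the $\Q(T_n)$, and it respects coproducts if and only if all members of the family do. This is the universal property of the inductive limit. The same applies to $\widetilde\Q$.
\end{proof}

\begin{rem}\label{auto}
The proof works for any directed index set. The first half of (iii) is a weak form of a condition of the existence theorem in \cite{BG}, whose conditions the statement in \cite{BGS} asserts for $T_n$. Given (i), all of (iii) is automatic if $\Alg_n$ is finite-dimensional. More generally it holds if the elements $x\in\Alg_n$ for which $x\xi$ is an eigenvector span a norm dense subspace of $\Alg_n$, as for orthogonal filtrations. If $\xi$ is a trace vector, then (ii) is automatic and the second half of (iii) follows from the first. Indeed, the trace preserving expectation onto the von Neumann algebra generated by the elements $x$ then induces the identity on $\Hil_n$.
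\end{rem}

\section{$AF$ algebras and truncated Bratteli diagrams}

Let $\alg$ be the closure of an increasing union $\Alg$ of finite-dimensional $C^*$-algebras $\alg_n$, with $\alg_0=\bc1$. Let $\omega$ be a faithful state with GNS data $(\Hil,\xi)$. The triple of Christensen and Ivan (\cite{CI}) is defined by letting $D$ vanish on $\Hil_0=\bc\xi$ and act on $\Hil_n\ominus\Hil_{n-1}$ as a scalar $\lambda_n$, where $0<\lambda_1<\lambda_2<\cdots\to\infty$. Conditions (i) and (iii) hold. So Theorem \ref{main} applies whenever $\xi$ is separating for $\alg''$, in particular whenever $\omega$ is a trace.

Assume now that $\alg_k=C(X_k)$ for finite sets $X_k$. The Bratteli diagram truncated at level $n$ is the directed tree with vertex set $X_0\sqcup\dots\sqcup X_n$, in which each $s\in X_{k+1}$ receives one edge, from its parent $s^-\in X_k$. Put $\mu(s)=\omega(\delta_s)$, where $\delta_s$ is the minimal projection corresponding to $s$. Let $a$ be the adjacency matrix: $a_{st}=1$ if $t=s^-$, and $a_{st}=0$ otherwise. The useful point is that $a$, acting on functions, maps $C(X_k)$ into $C(X_{k+1})$ by the inclusion $\alg_k\subset\alg_{k+1}$.

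A \emph{magic unitary} is a square matrix of projections whose rows and columns sum to $1$. Bichon's quantum symmetry group $\mathsf B_n$ of the tree has the following presentation (\cite{Bichon}; see also \cite[Section 3]{SW}). It is generated by the entries of a magic unitary $p$, indexed by the vertices, such that $pa=ap$ and each $p_{st}$ commutes with $p_{s^-t^-}$. We need a standard observation. If the rows of a matrix of projections $p$ sum to $1$ and $f$ is a scalar function, then
\begin{equation}\label{fix}
pf=f\quad\Longrightarrow\quad p_{st}=0\ \text{ whenever } f(s)\ne f(t).
\end{equation}
To see this, multiply $\sum_rp_{sr}f(r)=f(s)1$ by $p_{st}$.

\begin{lem}\label{tree}
A magic unitary $p$ commutes with $a$ if and only if it is a direct sum of blocks $p^{(k)}$, indexed by the levels $X_k$, such that
\begin{equation}\label{child}
p_{s^-t}=\sum_{r:\,r^-=t}p_{sr}\qquad(s\in X_{k+1},\ t\in X_k,\ k<n).
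\end{equation}
In that case $p_{st}\le p_{s^-t^-}$, so these two projections commute automatically.
\end{lem}

\begin{proof}
The matrix $p$ fixes the constant function $\one$. If it commutes with $a$, it also fixes $a^k\one$, the indicator function of the levels $\ge k$. By \eqref{fix} it is block diagonal. For block diagonal $p$, the equation $ap=pa$ written in entries is \eqref{child}, and this gives the inequality.
\end{proof}

The following is Theorem 2.6 of \cite{BGS}, with the role of the state made explicit. The state does matter: for $\alg_1=\bc^2$ with weights $\frac13,\frac23$ the group $\qi(T_1)$ is trivial, whereas $\mathsf B_1=C(\bz_2)$.

\begin{tw}\label{brat}
The quantum group $\qi(T_n)$ is the quotient of $\mathsf B_n$ by the relations
\begin{equation}\label{weight}
p_{st}=0\quad\text{whenever }\mu(s)\ne\mu(t),
\end{equation}
and the connecting morphisms send $p_{st}$ to $p_{st}$. If $\mu$ is constant on each level, or if the mass of each vertex is divided equally among its children, then $\qi(T_n)=\mathsf B_n$ and $\qi(T_\infty)=\lim_n\mathsf B_n$.
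\end{tw}

\begin{proof}
Denote the quotient by $\mathsf R_n$, and equip $\Hil_k$ with the orthonormal basis $\mu(s)^{-1/2}\delta_s\xi$, $s\in X_k$.

Let $V$ be the isometry over $\Q(T_n)$. By \eqref{action} the map $\alpha_V$ preserves each $\alg_k$, so we can write
\begin{equation}\label{magic}
\alpha_V(\delta_t)=\sum_{s\in X_k}\delta_s\ot p_{st}\qquad(t\in X_k).
\end{equation}
As $\alpha_V$ is a unital $^*$-homomorphism, the $p_{st}$ are projections with row sums $1$. The identity $\delta_t=\sum_{r^-=t}\delta_r$ gives \eqref{child}. By \eqref{vector} the unitary $V|_{\Hil_k}$ has entries $(\mu(s)/\mu(t))^{1/2}p_{st}$. So $VV^*=1$ implies that $p$ fixes $1/\mu$, and \eqref{fix} yields \eqref{weight}. Hence $V|_{\Hil_k}=p^{(k)}$, and $V^*V=1$ shows that the column sums are $1$. By Lemma \ref{tree} we obtain a $^*$-homomorphism $\mathsf R_n\to\Q(T_n)$ sending $p^{(n)}$ to $V$.

Conversely, $\mathsf R_n$ is generated by a universal magic unitary commuting with $a$ and with the diagonal matrix $\mu$, so it is a c.q.g.\ by (W2). The inclusion $\Hil_k\subset\Hil_{k+1}$ is given by a block of $\mu^{1/2}a\mu^{-1/2}$, and therefore intertwines the unitaries $p^{(k)}$ and $p^{(k+1)}$. Thus $V=p^{(n)}$ commutes with $D$ and fixes $\xi$. It satisfies \eqref{magic} for $k=n$, because $p_{st}p_{s't}=\delta_{ss'}p_{st}$, so it is an isometry. Lemma \ref{pres} gives a morphism $\Q(T_n)\to\mathsf R_n$. The two maps are mutually inverse, since by \eqref{child} the entries of $p^{(n)}$ generate $\mathsf R_n$. The form of the connecting morphisms follows from \eqref{natural}.

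If $\mu$ is constant on levels, \eqref{weight} holds in $\mathsf B_n$ by Lemma \ref{tree}. In the other case note that the unitary $p$ commutes also with $a^*$, and so fixes $a^*\one$, the function counting children. If $p_{st}\ne0$, then $p_{s^-t^-}\neq0$, and so on up to the root. By \eqref{fix} corresponding ancestors of $s$ and $t$ have equally many children, whence $\mu(s)=\mu(t)$. The limit formula now follows from Theorem \ref{main}.
\end{proof}

\section{The Cantor set}

Take $X_k=\{1,2\}^k$ with the uniform measure, so that $\alg$ is the algebra of continuous functions on the middle-third Cantor set. We recover Theorem 3.1 of \cite{BGS}. The recursion is an instance of Bichon's free wreath product (\cite{Wreath}); for general rooted trees see \cite{BR} and \cite{Trees}.

\begin{cor}
The algebras $\qg_n=\qi(T_n)$ satisfy $\qg_0=\bc$ and
\[
\qg_{n+1}\cong(\qg_n\star\qg_n)\oplus(\qg_n\star\qg_n),
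\]
where $\star$ is the unital full free product, and $\qi(T_\infty)=\lim_n\qg_n$.
\end{cor}

\begin{proof}
By Theorem \ref{brat}, $\qg_{n+1}=\mathsf B_{n+1}$. The block $p^{(1)}$ has a projection $e$ on the diagonal and $1-e$ off it. By Lemma \ref{tree} each entry of the later blocks lies under $e$ or under $1-e$, so $e$ is central. Write the vertices other than the root as words $1s$ and $2s$. In the summand where $e=1$ the entries $p_{1s,2t}$ and $p_{2s,1t}$ vanish. The remaining relations say exactly that each of the matrices $(p_{1s,1t})$ and $(p_{2s,2t})$ satisfies the relations of $\mathsf B_n$. This summand is therefore $\qg_n\star\qg_n$. For $e=0$ exchange the two pairs of matrices.
\end{proof}

\section{Remarks on the hypotheses}

Let $P_n$ be the projection onto $\Hil_n$. In place of (i)--(iii), Theorem 1.2 of \cite{BGS} assumes only that the $P_n$ commute with $D$ and that $\xi$ is separating for the norm closure of $\Alg$. We call these the \emph{printed hypotheses}. Its morphisms are the ones characterised by \eqref{natural}. Each example below satisfies the printed hypotheses and violates only one of (i)--(iii). We use the fact that a finite group $K$ of unitaries which commute with $D$ and normalise $\Alg''$ defines an isometry over $C(K)$.

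\begin{exa}[condition (i)]
Let $\Gamma$ be the vector space over $\bz_2$ with basis $a_1,b_1,a_2,b_2,\dots$, and let $\theta$ be the automorphism exchanging each $a_k$ with $b_k$. Let $\Lambda_k$ be the span of $a_1,b_1,\dots,a_k,b_k$, and put $|g|=\min\{k\geq 0:g\in\Lambda_k\}$. Choose a function $\ell$ with $|g|\le\ell(g)<|g|+1$ whose level sets are the orbits of $\theta$. Let $D$ be multiplication by $\ell$ on $\ell^2(\Gamma)$, let $\xi=\delta_0$, and let $\Alg_n=\bc[\Gamma_n]$, where $\Gamma_n$ is spanned by $\Lambda_n$ and $a_{n+1}$. The commutators are bounded, as $|\ell(g+h)-\ell(h)|\le|g|+1$. Lemma \ref{pres} applies to every $T_n$, $n\le\infty$, with the group elements as the $x_i$.

For $g\in\Gamma_n\setminus\Lambda_n$ we have $\theta(g)\notin\Gamma_n$, so $\delta_g$ spans an eigenspace of $D|_{\Hil_n}$. By \eqref{action}, $\alpha_V(x_g)=x_g\ot v_{gg}$. Such $g$ generate $\Gamma_n$, so $V$ is diagonal. Thus $\qi(T_n)$ and $\QI(T_n)$ are cocommutative, and so is any inductive limit of them. On the other hand, $\theta$ and multiplication by a character $\chi\ne\chi\circ\theta$ generate a finite nonabelian group $K$ of isometries of $T_\infty$ fixing $\xi$. Both quantum isometry groups of $T_\infty$ map onto $C(K)$, and so are not cocommutative. The limit formulas fail for every choice of connecting morphisms.
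\end{exa}

\begin{exa}[condition (ii)]\label{car}
Let $\alg_n=M_2^{\ot n}$, with $\alg$ acting irreducibly on the space $\Kil$ whose orthonormal basis is indexed by the finite subsets of $\bn$. Let $s_k\in\alg$ be the symmetry which adds or removes $k$. Let $z$ act as $1$ on the span $\Kil_+$ of the even subsets and as $-1$ on the span $\Kil_-$ of the odd ones. Let $\alg$ act by left multiplication on the space $\Hil$ of Hilbert--Schmidt operators $\Kil_+\to\Kil$, so that $\alg''=B(\Kil)$. Take a unit vector $\xi\in\Hil$ which is a positive injective operator on $\Kil_+$. It is cyclic. It is also separating for $\alg$: if $a\xi=0$, then $a$ vanishes on $\Kil_+$, and
\[
\|a|_{\Kil_-}\|=\|as_k|_{\Kil_+}\|\le\|[a,s_k]\|\longrightarrow0\qquad(k\to\infty).
\]

Consider the Christensen--Ivan triple. Since $z\xi=\xi$ and $z\alg_nz=\alg_n$, the operator $z$ commutes with $D$. So the unitary $u\in\alg''$ equal to $1$ on $\Kil_+$ and to $i$ on $\Kil_-$ generates a finite group of isometries. We have $us_1u^*=is_1z$. If $u$ restricted to an isometry of $T_n$, $n\ge1$, then $z|_{\Hil_n}$ would belong to $\alg_n|_{\Hil_n}$, and would equal $1$ because $z\xi=\xi$. But $zs_1\xi=-s_1\xi$. Hence $T_\infty$ has no universal isometry satisfying \eqref{natural}.
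\end{exa}

This phenomenon is caused by the weak closure in \eqref{slice}. If \eqref{slice} is replaced by $\alpha_U(\Alg)\subset\alg\ot\qg$, the proofs of Section 1 apply to Christensen--Ivan triples for every faithful state, since all the operators compared on $\xi$ then lie in $\alg$.

\begin{exa}[the second half of (iii)]
On $\Kil=\ell^2\ot\bc^2\ot\ell^2$ consider the algebras $N=B(\ell^2)\ot1\ot1$ and $M=B(\ell^2)\ot M_2\ot1$. Both $N$ and $M'$ have cyclic vectors. The cyclic vectors of a von Neumann algebra on a separable space, if there are any, form a dense $G_\delta$ set (\cite{DM}). So some unit vector $\eta$ is cyclic for $N$ and separating for $M$. Choose $y_0=1,y_1,\dots\in N$ such that the vectors $y_i\eta$ form an orthonormal basis. Put $\Hil=\Kil\ot\Kil$ and $\xi=\eta\ot\eta$. Let $\Alg_1\subset\Alg_2=\Alg_3=\cdots$ be countably generated, weakly dense $^*$-subalgebras of $M\vot N$ and $M\vot M$ respectively, containing all $y_i\ot y_j$. Then $\Hil_n=\Hil$ for all $n$.

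To define $D$ we use a quasicentral approximate unit (\cite{Arv}). Let $a_1,a_2,\dots$ generate $\Alg_2$, and let $E_l$ project onto the span of the vectors $y_i\eta\ot y_j\eta$ with $i,j\le l$. For every $a\in B(\Hil)$ the commutators $[E_l,a]$ tend to $0$ weakly in $\mathcal K(\Hil)$. By Mazur's theorem there are $f_k\in\mathrm{conv}\{E_l:l\ge k\}$, with $f_0=E_0$, such that $\|[f_k,a_j]\|\le2^{-k}$ for $j\le k$. The diagonal operator $D=\sum_{k\ge0}(1-f_k)$ has compact resolvent, kernel $\bc\xi$, and bounded commutators with $\Alg_2$. All its eigenvectors lie in $\Alg_1\xi$. The tensor flip commutes with $D$ and normalises $M\vot M$, but not $M\vot N$. It is therefore an isometry of $T_2$ and not of $T_1$, and no morphism $\pi_{1,2}$ satisfies \eqref{natural}.
\end{exa}

In each example some isometry fails to restrict to a smaller triple. We finish by showing that, once the universal objects for the terms exist, this is the only obstruction. The argument here is that of \cite{BGS}, with its implicit assumption stated and the gluing step verified.

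\begin{prop}
Assume the printed hypotheses, and suppose that $\QI(T_n)$ exists for each $n\in\bn$. The conclusions of Theorem \ref{main} hold if and only if, for all $m\le n\le\infty$, every isometry of $T_n$ commutes with $P_m$ and restricts to an isometry of $T_m$.
\end{prop}

\begin{proof}
Necessity follows from \eqref{natural}, since every isometry is an image of the universal one.

Conversely, the condition and universality give compatible morphisms $\pi_{m,n}$ for finite $m\le n$. The $C^*$-algebraic limit inherits a coproduct. It inherits also the density conditions, because the images of the terms have dense union. The images of the $U_n$ define a unitary representation $U$ on $\Hil$ commuting with $D$ and all $P_n$. Let $a\in\Alg_m$, $b\in\Alg'$ and $n\ge m$. The compression $P_nbP_n$ commutes with $\Alg_n$, and $U|_{\Hil_n}$ is an isometry of $T_n$. So $\alpha_U(a)$ commutes with $P_nbP_n\ot1$. Letting $n\to\infty$ shows that $U$ is an isometry of $T_\infty$. Any other isometry of $T_\infty$ restricts to a compatible family of isometries of the $T_n$, and so is the image of $U$ under a unique morphism. Finally, by \eqref{vector} each $\qi(T_n)$, $n\le\infty$, is generated by the coefficients of $U_n(1\ot q^*)$, where $U_n(\xi\ot1)=\xi\ot q$. Hence these subalgebras have limit $\qi(T_\infty)$.
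\end{proof}

\end{document}
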